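\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator*{\median}{median}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ph}{\varphi}
\newcommand{\bph}{\bar{\varphi}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{On the optimal estimation of a lead-lag effect under\\ endogenous and dependent microstructure noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the time lag between two It\^o semimartingales can be estimated from $n$ high-frequency observations when the microstructure noise is only known to be transitory. The prices may have stochastic volatility and jumps. The noise may be endogenous, non-stationary, and dependent over time and across assets. For an arbitrary bound on the size of its forecasts we give a formula for the minimax rate, and we construct one estimator that attains this rate without knowing the bound. For short-memory noise of fixed size the rate is $n^{-2/3}$, in contrast with the rate $n^{-3/4}$ known for Brownian motions with independent Gaussian errors. Two phase transitions occur as the memory grows. We also show that unknown endogeneity replaces local asymptotic normality by a change-point limit experiment in the cube of the local parameter. Consequently, no estimator is rate-optimal for both exogenous and endogenous noise.
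\vspace{3mm}

\noindent\textit{Keywords and phrases}: Adaptive estimation; Endogenous noise; Lead-lag effect; Limit experiment; Minimax rate; Mixingale.
\end{abstract}

\section{Introduction}

Let $Z_t=(Z^1_t,Z^2_t)$ $(t\geq-1)$ be an It\^o semimartingale on a stochastic basis $(\Omega,\F,(\F_t)_{t\in\mathbb R},P)$. We observe the returns $X_i-X_{i-1}$ and $Y_i-Y_{i-1}$ $(i=1,\dots,n)$ of the two price series
\begin{equation}\label{model}
X_i=Z^1_{i/n}+U_i,\qquad Y_i=Z^2_{i/n-\vartheta}+V_i,\qquad i=0,1,\dots,n,
\end{equation}
where $\vartheta$ is an unknown time lag and $U,V$ are microstructure noise. We do not specify a model for the noise. We only bound how far ahead it can be forecast. In the basic case, $U_i$ is $\F_{i/n}$-measurable and
\begin{equation}\label{forecast}
\bigl\|E[U_i\mid\F_{(i-m)/n}]\bigr\|_4\leq\ph_m,\qquad m=0,1,\dots,
\end{equation}
for a non-increasing sequence $\ph$, and likewise for $V$. This is a mixingale condition in the sense of McLeish \cite{McL}. It allows $U$, $V$ and $Z$ to depend on each other in any way compatible with \eqref{forecast}. Our question is how small a lag can be distinguished from such noise.

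Without noise and jumps, \eqref{model} is the model of Hoffmann, Rosenbaum and Yoshida \cite{HRY}. They estimate $\vartheta$ by maximizing a cross-covariance, and their error is essentially of the order of the sampling mesh. Related models are studied by Hayashi and Koike \cite{HK} and Chiba \cite{Chiba}. The study of optimality was begun by Koike \cite{Koike}, who takes $Z$ to be a Brownian motion and the noise to be i.i.d.~Gaussian with variance $v_n$, independent of $Z$ and across assets. If $nv_n\to\infty$, he proves local asymptotic normality (LAN) at $\vartheta=0$ with rate $N_n^{-3/2}$, where $N_n=\sqrt{n/v_n}$. For fixed noise this rate is $n^{-3/4}$. A local spectral method for time-varying lead-lag relationships in noisy data is developed in \cite{Koike21}.

These independence assumptions fail in market data. The noise is correlated with the efficient returns \cite{HL,KL}, over time \cite{JLZ} and across assets \cite{UO}. For a lead-lag analysis this is a serious matter, because such noise produces lagged cross-correlations of its own. Indeed, Proposition 2.1 of \cite{Koike} shows that a lag of order $o(n^{-1}\vee N_n^{-4/3})$ can be imitated by endogenous noise, and Remark 2.3 there points out that the two explanations have different economic meanings. That paper does not decide whether larger lags can be imitated too. Recently, Shiotani, Hayashi and Koike \cite{SHK} have named microstructure noise as the presumable reason why price-based lag estimates are often unstable, and have worked with order arrival times instead. We know of no rate-optimal estimator of $\vartheta$ under endogenous or dependent noise.

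In this paper we find the minimax rate for an arbitrary bound $\ph$. Set
\begin{equation}\label{rate}
\bph_k=\frac1{\sqrt k}\sum_{m=0}^{k-1}(\sqrt{m+1}-\sqrt m)\ph_m,\qquad
k_n=\min\Bigl\{k\geq1:\ \bph_k\ph_k+\bph_k^4\leq\frac kn\Bigr\},\qquad r_n=\frac{k_n}n.
\end{equation}
We prove that (i) an estimator which does not use $\ph$ has error $O_p(r_n)$, uniformly over the noise, over lags in a fixed interval and over a large class of semimartingales with jumps, and (ii) no estimator has a faster rate, even if $Z$ is known to be a Brownian motion and the noise is Gaussian. For example, if $\ph_m\asymp(m+1)^{-s}$, then
\begin{equation}\label{table}
r_n\asymp\begin{cases}
n^{-2s/(2s+1)}&\text{if }0<s<1/2,\\
(\log n/n)^{1/2}&\text{if }s=1/2,\\
n^{-(2s+1)/(2s+3)}&\text{if }1/2<s<3/2,\\
n^{-2/3}&\text{if }s\geq3/2.
\end{cases}
\end{equation}
The two terms in the definition of $k_n$ describe different obstructions. The term $\bph_k^4$ is sampling error. The term $\bph_k\ph_k$ is a failure of identification: at the corresponding scale, a market with no lag can generate \emph{exactly} the same law of returns as a market with a lag and independent exogenous errors.

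We then return to the Gaussian model of \cite{Koike} and let the strength of the endogeneity be unknown. Along a least favorable curve, the likelihood ratio process converges to $\exp(W(\tau u^3)-\tau|u|^3/2)$, where $W$ is a two-sided Brownian motion. An analogous cubic time change was found by Hidalgo, Lee and Seo \cite{HLS} for least squares in a threshold regression which may have either a kink or a jump. The analogy is natural, since a lag puts a kink in the cross-covariance function of the prices and endogenous noise puts a jump in it.

Our estimator is built from familiar statistics: pre-averaged returns \cite{JLMPV}, truncation of jumps \cite{Mancini}, and unweighted sums of cross-covariances. The robustness of such sums to dependent noise underlies the flat-top kernels of \cite{Var}. Localization in stages is also common in change-point estimation (see e.g.~\cite{GTZ}). Two further devices give the optimal rate. A median over window lengths removes the peaks created by the noise, whose locations are unknown. A coarse-to-fine search with geometrically shrinking moves gives adaptivity without a logarithmic loss.

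The minimax theorem is stated and proved in Section \ref{sec:main}, apart from two estimates which are established in Section \ref{sec:appendix}. The limit experiment is derived in Section \ref{sec:limit}.

\subsection*{General notation}

We write $\|\cdot\|_p$ for the norm of $L^p(P)$, $\|\cdot\|_{\mathrm{sp}}$ for the spectral norm of a matrix, and $\mathrm{TV}(P,Q)=\sup_B|P(B)-Q(B)|$. For a finitely supported sequence $a$ we put $\hat a(\lambda)=\sum_ma_me^{\mathrm im\lambda}$ and $(a*\eta)_i=\sum_ma_m\eta_{i-m}$. Constants denoted by $C$ may change from line to line.

\section{Main result}\label{sec:main}

We first describe the class of models. Fix an integer $K\geq1$, numbers $L\geq2$ and $0<\delta<t_0<t_1<1-\delta$, and a function $\omega:(0,\infty)\to[0,L]$ with $\omega(0+)=0$.

A \emph{profile} is a non-increasing sequence $\ph=(\ph_m)_{m\geq0}$ of non-negative numbers. It may depend on $n$. A random sequence $(\epsilon_i)_{i=0}^n$ is called \emph{$\ph$-transitory with delay $\alpha\in\mathbb R$} if $\epsilon_i$ is $\F_{i/n-\alpha}$-measurable and
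\[
\bigl\|E[\epsilon_i\mid\F_{(i-m)/n-\alpha}]\bigr\|_4\leq\ph_m\qquad\text{for all }i\text{ and all }m\geq0.
\]
Delays are allowed because $V_i$ may react both to events near the calendar time $i/n$ and to the returns of $Z^2$ near $i/n-\vartheta$. Let $\mathcal P_n(\ph)$ be the class of all models \eqref{model} with $|\vartheta|\leq\delta$ that satisfy the following conditions.
\begin{enumerate}
\item[{[Z]}] $Z_t=Z_{-1}+\int_{-1}^t\mu_s\,ds+Z^c_t+Z^d_t$. Here $Z^c$ is a continuous martingale with spot covariance matrix $\Sigma_t$, and $Z^d$ is a purely discontinuous martingale whose jump measure has compensator $\nu_t(dx)dt$. For all $t$ and all $\eta>0$,
\[
|\mu_t|\leq L,\qquad\trace\Sigma_t\leq L,\qquad\nu_t(\{|x|>L\})=0,\qquad\int_{|x|\leq\eta}|x|^2\nu_t(dx)\leq\omega(\eta).
\]
\item[{[N]}] Each of $U$ and $V$ is the sum of at most $K$ $\ph$-transitory sequences, each with its own unknown delay, and of an arbitrary sequence $(e_i)$ with $\|e_i\|_2\leq\inf_m\ph_m$.
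\end{enumerate}

The lag has no meaning unless $Z^1$ and $Z^2$ are correlated. For a function $F$ on $[t_0,t_1]$, write $|F|_1=\int_{t_0}^{t_1}|F(t)|dt$, and set
\[
A(t)=[Z^1,Z^2]_t-[Z^1,Z^2]_{t_0},\qquad A^c(t)=\int_{t_0}^t\Sigma^{12}_s\,ds,\qquad\mathsf A=|A|_1\wedge|A^c|_1.
\]
Since $A^c$ is the continuous part of $A$, we have $\mathsf A>0$ unless $\Sigma^{12}$ vanishes almost everywhere on $[t_0,t_1]$. In particular, the correlation may change its sign.

Next we define the estimator. For a block length $k=2^j$, let $h=k/n$. For any sequence $(W_p)$ put
\[
\bar W_i=\frac1k\sum_{p=(i-1)k+1}^{ik}W_p,\qquad\Delta\bar W_i=\bar W_i-\bar W_{i-1}.
\]
With $R=12(K+1)^2+1$, define for $l\in\mathbb Z$ and $t\in[t_0,t_1]$
\begin{equation}\label{contrast}
\Cc_k(l)(t)=\sum_{i:\,t_0<ih\leq t}\Delta\bar X_i\,\Delta\bar Y_{i+l},\qquad
T_k(l)=\median_{1\leq q\leq R}\,\Bigl|\sum_{p=l-q}^{l+q}\Cc_k(p)\Bigr|_1.
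\end{equation}
Take a sequence $b_n\to0$ with $nb_n\to\infty$, and define $J$ by $b_n/2<2^J/n\leq b_n$.
\begin{enumerate}
\item For $k=2^J$, let $\Cc^\chi_k(l)$ be obtained from $\Cc_k(l)$ by applying $\chi(x)=(-h^{1/4})\vee(x\wedge h^{1/4})$ to both factors of each summand. Let $\hat l_J$ maximize $|\Cc^\chi_k(l)|_1$ over $|l|\leq\delta/h+2$.
\item For $j=J-1,\dots,0$, let $\hat l_j$ maximize $T_{2^j}(l)$ over $|l-2\hat l_{j+1}|\leq2R$.
\end{enumerate}
Ties are resolved by taking the smallest maximizer. The estimator is $\hat\vartheta_n=\hat l_0/n$. Since $b_n\to0$, all blocks used lie within the sample for large $n$, and we only consider such $n$.

\begin{theorem}\label{thm:main}
Let $r_n$ be given by \eqref{rate}.

\noindent{\normalfont(a)} There is a constant $C$, depending only on $K$ and $L$, with the following property. For any sequence of profiles such that $r_n=o(b_n^2)$, any $\kappa>0$ and any $M\geq6R$,
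\[
\limsup_{n\to\infty}\sup_{\mathcal P_n(\ph)}P\bigl(|\hat\vartheta_n-\vartheta|>Mr_n,\ \mathsf A\geq\kappa\bigr)\leq C\kappa^{-1}M^{-1/4}.
\]

\noindent{\normalfont(b)} Let $0<|\rho|<1$ and $\varepsilon>0$. There is a constant $c>0$, depending only on $\rho$ and $\varepsilon$, with the following property. If $\ph_0\geq n^{-1/2}$ and $r_n\leq\delta$, then $\mathcal P_n(\ph)$ contains two models, with lags $0$ and $\vartheta_1\geq2cr_n$, whose laws of returns are within total variation distance $\varepsilon$. In both, $Z$ is a Brownian motion with unit variances and correlation $\rho$, and $U,V$ are Gaussian and $\ph$-transitory with delay $0$. In particular, every estimator $\vartheta^*_n$ satisfies
\[
P\bigl(|\vartheta_n^*-\vartheta|\geq cr_n\bigr)\geq(1-\varepsilon)/2
\]
in one of these models.
\end{theorem}

In the models of (b) we have $\mathsf A=|\rho|(t_1-t_0)^2/2$, so the two parts match. The choice $b_n=1/\log n$ gives a single estimator which is rate-optimal for all profiles with $r_n=o((\log n)^{-2})$; see Remark \ref{rmk:scope} for the case $\ph_0<n^{-1/2}$.

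\begin{cor}\label{cor:rates}
If $\ph_m\asymp(m+1)^{-s}$, the minimax rate is given by \eqref{table}. If $\ph_m=\sqrt{v_n}1_{\{m<q\}}$ with $q\geq1$ fixed and $n^{-1}\leq v_n=O(1)$, the minimax rate is $n^{-1}\vee(v_n/n)^{2/3}$.
\end{cor}

\begin{proof}
In the first case $\bph_k\asymp k^{-1/2}\sum_{m=1}^km^{-1/2-s}$. This is of order $k^{-s}$, $k^{-1/2}\log(k+1)$ or $k^{-1/2}$ according as $s<1/2$, $s=1/2$ or $s>1/2$. In the second case $\bph_k^2\asymp v_n/k$, and $\ph_k=0$ for $k\geq q$. It remains to insert these orders in \eqref{rate}.
\end{proof}

The second rate is the range $n^{-1}\vee N_n^{-4/3}$ of Proposition 2.1(c) in \cite{Koike}. That range is therefore sharp: beyond it, $\hat\vartheta_n$ separates a lag from every noise of finite memory and comparable size. Theorem \ref{thm:main} also gives the detection boundary.

\begin{cor}
Suppose that $\ph_0\geq n^{-1/2}$ and $r_n=o(b_n^2)$, and let $0<\kappa<(t_1-t_0)^2/2$. Consider testing $\vartheta=0$ against $|\vartheta|\geq\theta_n$ among the models in $\mathcal P_n(\ph)$ with $\mathsf A\geq\kappa$ a.s. If $\theta_n/r_n\to\infty$, both maximal error probabilities of the test $1_{\{|\hat\vartheta_n|>\theta_n/2\}}$ tend to $0$. If $\theta_n/r_n\to0$, their sum has lower limit at least $1$ for every sequence of tests.
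\end{cor}

We now prepare the proof of Theorem \ref{thm:main}. The number $\bph_k$ is a weighted average of $\ph_0,\dots,\ph_{k-1}$, so it is non-increasing in $k$ and $\bph_k\geq\ph_k$. Hence $d_k:=\bph_k\ph_k+\bph_k^4$ is non-increasing, and
\begin{equation}\label{above}
\ph_k^2\leq\bph_k\ph_k\leq r_n,\qquad\bph_k^4\leq r_n\qquad\text{for }k\geq k_n.
\end{equation}
The lower bound comes from the next proposition, which treats the two terms of $d_k$ in turn.

\begin{prop}\label{prop:mimic}
Let $0<|\rho|<1$, and let $Z$ be a Brownian motion with unit variances and correlation $\rho$. There are a constant $C_\rho\geq1$ depending only on $\rho$ and an absolute constant $C$ such that the following holds for $1\leq k\leq n/2$. In each of the cases below there are two models with lags $0$ and $k/n$, whose noises are Gaussian and $C_\rho\ph$-transitory with delay $0$, and whose laws of returns $P^0,P^1$ have the stated property. In the model with lag $k/n$, the processes $Z,U,V$ are independent.

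\noindent{\normalfont(a)} If $\bph_k\ph_k\geq k/n$, then $P^0=P^1$.

\noindent{\normalfont(b)} If $k$ is a power of $2$ and $\bph_k^4\geq k/n$, then $\mathrm{TV}(P^0,P^1)^2\leq Ck/(n\bph_k^4)$.
\end{prop}

\begin{proof}
We measure time in units of $1/n$ and multiply prices by $\sqrt n$. Then $Z$ starts at time $-n$, say from $0$, the lag becomes $k$, and the profile becomes $\psi=\sqrt n\ph$. Put
\[
S_w=\sum_{m<w}(\sqrt{m+1}-\sqrt m)\psi_m=\sqrt{nw}\,\bph_w.
\]
Write $Z^2=\rho Z^1+\bar\rho Z^\perp$, where $\bar\rho=\sqrt{1-\rho^2}$, and let $\zeta_i=Z^\perp_i-Z^\perp_{i-1}$. All other white noises below are the unit increments of further independent Brownian motions, and the filtration is generated by all these Brownian motions.

For a filter $a$ supported on the non-negative integers, let $\mathrm t_m(a)=(\sum_{l\geq m}a_l^2)^{1/2}$. If $\eta$ is one of the white noises, the $m$-step forecast of $a*\eta$ has $L^4$-norm $3^{1/4}\mathrm t_m(a)$. For sums of independent terms, the squares of these norms add. So the noise condition only requires bounds on these tails.

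\textit{Step 1: an extremal filter.} For $w\geq1$, put $\pi_p=\psi_{p-1}-\psi_p$ for $1\leq p<w$ and $\pi_w=\psi_{w-1}$. Define
\[
a^w_m=\sum_{p=1}^w\pi_pp^{-1/2}1_{\{0\leq m<p\}}.
\]
This filter is non-negative, non-increasing on $m\geq0$ and supported on $[0,w-1]$. The triangle inequality and summation by parts give
\begin{equation}\label{filter}
\mathrm t_m(a^w)\leq\sum_{m<p\leq w}\pi_p\leq\psi_m,\qquad\sum_ma^w_m=\sum_{p=1}^w\pi_p\sqrt p=S_w.
\end{equation}

\textit{Step 2: exchanging a lag for noise.} Let $g$ be a probability vector on $\{0,\dots,2k-2\}$, and let $\zeta'$ be an independent copy of $\zeta$. Let $(u^0,v^0)$ and $(u^1,v^1)$ be centered stationary Gaussian pairs independent of $(Z,\zeta')$, such that $u^0\overset d=u^1$ and $v^0\overset d=v^1$. Consider
\begin{equation}\label{twomodels}
\begin{aligned}
X^0_i&=Z^1_i+\frac{\rho k}{\bar\rho}(g*\zeta)_i+u^0_i,&\qquad Y^0_i&=Z^2_i+v^0_i,\\
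X^1_i&=Z^1_i+\frac{\rho k}{\bar\rho}(g*\zeta')_i+u^1_i,&Y^1_i&=Z^2_{i-k}+v^1_i.
\end{aligned}
\end{equation}
Since $\zeta$ is independent of $Z^1$, the returns of $X^0$ and $X^1$ have the same law. So do the returns of $Y^0$ and $Y^1$. Set $\gamma^\iota(m)=\cov(u^\iota_i,v^\iota_{i+m})$ for $\iota=0,1$, and
\begin{equation}\label{Gamma}
\Gamma(m)=(k-m)_+\quad(m\geq0),\qquad\Gamma(m)=k\sum_{l\geq-m}g_l\quad(m\leq0).
\end{equation}
Then
\begin{align*}
&\cov(X^0_i,Y^0_{i+m})-\cov(X^1_i,Y^1_{i+m})\\
&\qquad=\rho\{(m\wedge0)-((m-k)\wedge0)\}+\rho k\sum_{l\geq-m}g_l+\gamma^0(m)-\gamma^1(m)\\
&\qquad=\rho k+\rho\Gamma(m)+\gamma^0(m)-\gamma^1(m).
\end{align*}
The constant $\rho k$ disappears on passing to returns. Therefore
\begin{equation}\label{same}
\gamma^1-\gamma^0=\rho\Gamma\quad\Longrightarrow\quad\text{the two models \eqref{twomodels} have the same law of returns.}
\end{equation}

\textit{Step 3: proof of} (a). Let $a=a^k$ and $S=S_k$. The hypothesis reads $S\psi_k\geq k^{3/2}$. Since $S\geq\sqrt k\psi_k$, it implies $S\geq k$. Define $y_0,y_1,\dots$ by the renewal equation
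\begin{equation}\label{renewal}
\sum_{l=0}^pa_ly_{p-l}=p+1,\qquad p\geq0.
\end{equation}
Put $y_{-1}=0$ and $y'_p=y_p-y_{p-1}$. Differencing \eqref{renewal} twice gives $a_0y'_0=1$ and
\[
a_0y'_p=\sum_{l=1}^p(a_{l-1}-a_l)y'_{p-l},\qquad p\geq1.
\]
Thus $y$ is non-negative and non-decreasing. Taking $p=2k-2$ in \eqref{renewal}, we get $Sy_{k-1}\leq2k$. Set $c_m=y_{k-1-m}$ for $0\leq m<k$ and $c_m=0$ otherwise. Then
\[
0\leq c_m\leq2k/S,\qquad\sum_la_lc_{l+m}=(k-m)_+\quad(m\geq0).
\]
Now choose
\[
g_m=\frac1k\sum_{p\geq0}c_p(a_{p+m}-a_{p+m+1}),\qquad m\geq0.
\]
Telescoping gives $0\leq g_m\leq2a_m/S$ and $k\sum_{l\geq m}g_l=\sum_pc_pa_{p+m}$. The last sum equals $k$ at $m=0$. Hence $g$ is a probability vector, and the function \eqref{Gamma} satisfies $\Gamma(m)=\sum_la_lc_{l+m}$ for every $m\in\mathbb Z$.

With independent white noises $\eta,\eta'$, take
\[
u^0=u^1=a*\eta,\qquad v^0=-\rho\,c*\eta,\qquad v^1=-\rho\,c*\eta'.
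\]
Then $\gamma^0=-\rho\Gamma$ and $\gamma^1=0$, so $P^0=P^1$ by \eqref{same}. The noise condition holds because
\[
\mathrm t_m(a)\leq\psi_m,\qquad\mathrm t_m(kg)\leq\frac{2k}S\psi_m\leq2\psi_m,\qquad\mathrm t_m(c)\leq\frac{2k^{3/2}}S1_{\{m<k\}}\leq2\psi_m.
\]

\textit{Step 4: proof of} (b). In this step $a^w$ denotes the filter of Step 1 built from the smaller profile $(\psi_{2m})_{m\geq0}$, and $S'_w$ denotes its sum. Let $a=a^k$ and $S=S'_k$. Grouping the terms of $S_{2k}$ in pairs gives $S_k\leq S_{2k}\leq\sqrt2S$. The hypothesis gives $S_k^4\geq nk^3\geq k^4$, so $k\leq\sqrt2S$.

Take $g=a*a/S^2$. Since $a$ is non-increasing, $g_m\leq2a_{\lceil m/2\rceil}/S$. By \eqref{filter},
\[
\mathrm t_m(kg)\leq\sqrt8\,(k/S)\,\psi_{2\lceil m/2\rceil}\leq4\psi_m.
\]
Let $u^0,v^0,u^1,v^1$ be independent copies of $\sum_w(w/k)^{1/8}a^w*\eta^w$, where $w$ runs over $1,2,4,\dots,k$ and the $\eta^w$ are independent white noises. Since $\sum_w(w/k)^{1/4}\leq7$, the noise condition holds. The Fourier transform of the autocovariance of these sequences is
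\[
f(\lambda)=\sum_w(w/k)^{1/4}|\hat a^w(\lambda)|^2.
\]

For $|\lambda|\leq\pi$, let $w\leq k$ be the largest power of $2$ with $(w-1)|\lambda|\leq1$. Then $|\hat a^w(\lambda)|\geq S'_w\cos1$ and $w/k\geq1/\{2(1+k|\lambda|)\}$. Also $S'_w\geq S\sqrt{w/k}$, because $S'_w/\sqrt w$ is non-increasing. Keeping either this term of $f$ or the term $w=k$, we obtain
\begin{equation}\label{flower}
f(\lambda)\geq C^{-1}S^2(1+k|\lambda|)^{-5/4},\qquad f(\lambda)\geq S^2|\hat g(\lambda)|.
\end{equation}
On the other hand, $|\hat\Gamma|\leq\sum_m\Gamma(m)\leq3k^2$. The difference $\Gamma(m)-\Gamma(m-1)$ equals $kg_{-m}$ for $m\leq0$ and $-1_{\{m\leq k\}}$ for $m\geq1$. Hence we also have $|\hat\Gamma(\lambda)|\leq C(k|\hat g(\lambda)|/|\lambda|+\lambda^{-2})$. We use the first bound if $k|\lambda|\leq1$ and the second otherwise. Together with \eqref{flower}, this yields
\begin{equation}\label{coherence}
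\beta(\lambda):=\frac{|\rho\hat\Gamma(\lambda)|}{f(\lambda)}\leq C\frac{k^2}{S^2}(1+k|\lambda|)^{-3/4}.
\end{equation}

We may assume $\sup\beta^2\leq1/2$. Otherwise $nk^3/S^4\geq k^4/S^4$ is bounded below by an absolute constant and the claim is trivial. There is then a stationary Gaussian pair $(\tilde u,\tilde v)$ with the same marginal laws as $(u^1,v^1)$ and with cross-covariance $\rho\Gamma$. By \eqref{same}, substituting it for $(u^1,v^1)$ turns $P^1$ into $P^0$. So $\mathrm{TV}(P^0,P^1)$ is at most the distance between the laws of $(\tilde u_i,\tilde v_i)_{i=0}^n$ and $(u^1_i,v^1_i)_{i=0}^n$.

All covariances of these pairs vanish beyond lag $2k$. The two vectors are therefore restrictions of stationary Gaussian pairs on the cyclic group of order $n'=n+2k+1$, with the same spectral matrices at the Fourier frequencies $\lambda_p=2\pi p/n'\in(-\pi,\pi]$. The eigenvalues of the first cyclic covariance matrix relative to the second are $1\pm\beta(\lambda_p)$. By \eqref{coherence}, the Kullback--Leibler divergence between the cyclic models is
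\[
-\frac12\sum_p\log(1-\beta(\lambda_p)^2)\leq\sum_p\beta(\lambda_p)^2\leq C\frac{k^4}{S^4}\Bigl(1+\frac{n'}k\Bigr)\leq C\frac{nk^3}{S_k^4}=\frac{Ck}{n\bph_k^4}.
\]
Pinsker's inequality completes the proof.
\end{proof}

For the upper bound, note that a single cross-covariance $\Cc_k(l)$ may be dominated by the noise. In a sum over consecutive lags, however, the contribution of the noise telescopes, and only the two endpoints matter. We call an integer $l$ \emph{clean} at scale $k$ if
\[
|l-(\alpha'-\alpha)/h|\geq3
\]
whenever $\alpha$ is $0$ or the delay of a component of $U$, and $\alpha'$ is $\vartheta$ or the delay of a component of $V$. At most $6(K+1)^2$ integers are not clean. The next two propositions are proved in Section \ref{sec:appendix}.

\begin{prop}\label{prop:window}
Let $k=2^j$ satisfy $k_n\leq k\leq2^J$, and let $l_1<l_2$ be clean integers within distance $5R$ of $\vartheta/h$. Then, in every model of $\mathcal P_n(\ph)$,
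\[
E\,\Bigl|\sum_{l=l_1}^{l_2}\Cc_k(l)-1_{\{l_1<\vartheta/h<l_2\}}A\Bigr|_1\leq C\bigl\{(r_n/h)^{1/4}+h^{1/2}\bigr\},
\]
where $C$ depends only on $K$ and $L$.
\end{prop}

\begin{prop}\label{prop:pilot}
If $r_n=o(b_n^2)$, then $\sup_{\mathcal P_n(\ph)}P(|\hat l_J-n\vartheta/2^J|\geq2,\ \mathsf A\geq\kappa)\to0$ for every $\kappa>0$.
\end{prop}

\begin{proof}[\upshape\textbf{Proof of Theorem \ref{thm:main}}]
(a) Put $h_j=2^j/n$ and $y_j=\vartheta/h_j$. Let $j_*$ be the largest $j$ with $3Rh_j\leq Mr_n$. Then $h_{j_*}>Mr_n/(6R)\geq r_n$, and $j_*<J$ for large $n$. Let $G_n$ be the event on which $|\hat l_J-y_J|<2$ and
\begin{equation}\label{good}
\Bigl|\sum_{l=l_1}^{l_2}\Cc_{2^j}(l)-1_{\{l_1<y_j<l_2\}}A\Bigr|_1<\frac\kappa2
\end{equation}
for all $j_*\leq j<J$ and all clean $l_1<l_2$ within distance $5R$ of $y_j$. For each $j$ there are at most $(10R+1)^2$ such pairs, and they are non-random. Propositions \ref{prop:window}--\ref{prop:pilot} and Markov's inequality give, uniformly over $\mathcal P_n(\ph)$,
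\[
P(G_n^c,\ \mathsf A\geq\kappa)\leq o(1)+\frac C\kappa\sum_{j=j_*}^{J-1}\bigl\{(r_n/h_j)^{1/4}+h_j^{1/2}\bigr\}\leq o(1)+\frac C\kappa\bigl(M^{-1/4}+b_n^{1/2}\bigr).
\]

We claim that $|\hat l_j-y_j|<R$ for $j_*\leq j\leq J$ on $G_n\cap\{\mathsf A\geq\kappa\}$. This is true for $j=J$. Suppose it is true for $j+1$, so that $|2\hat l_{j+1}-y_j|<2R$. Then the candidates at level $j$ lie within $4R$ of $y_j$, and they include an integer $l^*$ with $|l^*-y_j|\leq1/2$.

For any candidate $l$, at most $6(K+1)^2<R/2$ values of $q\in\{1,\dots,R\}$ give an endpoint $l\pm q$ which is not clean. So \eqref{good} applies to a strict majority of the windows in \eqref{contrast}. Every window centered at $l^*$ contains $y_j$ in its interior, whence $T_{2^j}(l^*)>|A|_1-\kappa/2\geq\kappa/2$. If $|l-y_j|\geq R$, no window centered at $l$ does, whence $T_{2^j}(l)<\kappa/2$. This proves the claim.

At the levels below $j_*$ the contrasts may carry no information. However, $|\hat l_jh_j-\hat l_{j+1}h_{j+1}|\leq2Rh_j$ holds by construction. On $G_n\cap\{\mathsf A\geq\kappa\}$ we therefore have
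\[
|\hat\vartheta_n-\vartheta|\leq|\hat l_{j_*}h_{j_*}-\vartheta|+2R\sum_{j<j_*}h_j\leq3Rh_{j_*}\leq Mr_n.
\]

(b) With the constants of Proposition \ref{prop:mimic}, let $\Lambda=1\vee(C/\varepsilon^2)$ and $\Lambda'=2\Lambda C_\rho^4$. Suppose first that $k_n-1\geq\Lambda'$. Let $k$ be the largest power of $2$ with $\Lambda'k\leq k_n-1$. Then $k_n/(4\Lambda')\leq k<k_n\leq\delta n$ and
\[
d_k\geq d_{k_n-1}>(k_n-1)/n\geq\Lambda'k/n.
\]
Hence, for the profile $\ph/C_\rho$, at least one of the two terms of $d_k$ is at least $\Lambda k/n$. Proposition \ref{prop:mimic}, applied to this profile, gives the required models with $\vartheta_1=k/n$.

If $k_n-1<\Lambda'$, take $\vartheta_1=1/(2n)\geq r_n/(4\Lambda')$. The model with lag $\vartheta_1$ and no noise gives the same data as the model with lag $0$, $U=0$ and $V_i=Z^2_{i/n-\vartheta_1}-Z^2_{i/n}$. This $V$ is a martingale difference sequence with $\|V_i\|_4=3^{1/4}(2n)^{-1/2}\leq\ph_0$.

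Thus $c=1/(8\Lambda')$ works in both cases. The last assertion holds because the events $\{|\vartheta^*_n|<cr_n\}$ and $\{|\vartheta_n^*-\vartheta_1|<cr_n\}$ are disjoint.
\end{proof}

\begin{rmk}
Condition [N] also covers non-synchronous trading. Let $X_i$ be the price of the last trade up to time $i/n$, made at time $\tau_i$, and similarly for $Y_i$. Suppose that the pricing errors of these trades satisfy [N]. The additional error $e_i=Z^1_{\tau_i}-Z^1_{i/n}$ has $L^2$-norm $O(n^{-1/2})$ for independent Poisson sampling with intensity of order $n$. By Doob's inequality, the same is true whenever the waiting times are bounded by a constant multiple of $1/n$, however the trading times depend on the prices.

So it suffices to add a multiple of $n^{-1/2}$ to the profile, and this does not change \eqref{table}. Indeed, $n^{-1/2}=O(k_n^{-s})$ for $s\leq3/2$, and the case $s>3/2$ follows because $r_n$ is monotone in $\ph$.
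\end{rmk}

\begin{rmk}
The bounds in [Z] serve to make Theorem \ref{thm:main}(a) uniform. For a fixed It\^o semimartingale satisfying Assumption (H) of \cite{JP}, the localization of \cite[Section 4.4.1]{JP} applies, because [N] does not involve $Z$. It shows that $r_n^{-1}(\hat\vartheta_n-\vartheta)$ is tight on the event $\{\mathsf A>0\}$.
\end{rmk}

\begin{rmk}\label{rmk:scope}
The condition $\ph_0\geq n^{-1/2}$ was used only for bounded $k_n$, in order to keep $Z$ Brownian. Without it, $r_n$ is still the minimax rate over $\mathcal P_n(\ph)$. Indeed, if a Brownian motion is frozen during the second half of each sampling interval, the lags $0$ and $1/(2n)$ give the same data. Rates below the mesh, such as the rate $n^{-3/2}$ of \cite{Koike}, need regularity of $\Sigma_t$, which we do not assume. Our result concerns rates: we have not optimized the constant $R$, and we do not obtain a limit law for $\hat\vartheta_n$.
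\end{rmk}

\section{The limit experiment under unknown endogeneity}\label{sec:limit}

In this section we describe the local structure behind the rate $n^{-2/3}$. Let $Z$ be a Brownian motion with unit variances and correlation $\rho$, where $0<|\rho|<1$ and $Z_{-1}=0$. Let $\epsilon^1_i,\epsilon^2_i$ be independent standard normal variables, independent of $Z$. Consider
\begin{equation}\label{gauss}
\begin{aligned}
X_i&=Z^1_{i/n}+\sqrt{v_n}\,\epsilon^1_i,\\
Y_i&=Z^2_{i/n-\vartheta}+\beta\bigl(Z^2_{i/n-\vartheta}-Z^2_{(i-1)/n-\vartheta}\bigr)+\sqrt{v_n-\beta(1+\beta)/n}\;\epsilon^2_i.
\end{aligned}
\end{equation}
The parameter $\beta$ measures the endogeneity. The case $\beta=0$ corresponds to the lead-lag model of \cite{Koike}, and the case $\vartheta=0$, $\beta\leq0$ to the auxiliary model with endogenous noise used there.

Assume that $v_n$ is bounded and $nv_n^2\to\infty$, and set $\bar r_n=(v_n/n)^{2/3}=N_n^{-4/3}$. Then $n\bar r_n\to\infty$. For $u\in\mathbb R$, let $\mathbb Q_{n,u}$ be the law of the returns in \eqref{gauss} with $\vartheta=u\bar r_n$ and $\beta=n\vartheta$. For fixed $u$ we have $n\vartheta^2+|\vartheta|=o(v_n)$. So for large $n$ the model is well defined and belongs to $\mathcal P_n(\ph)$ with $\ph_m=2\sqrt{v_n}1_{\{m=0\}}$. The minimax rate of this class is $\bar r_n$ by Corollary \ref{cor:rates}.

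\begin{theorem}\label{thm:limit}
Let $W$ be a two-sided standard Brownian motion and $\tau=\rho^2/3$. Under $\mathbb Q_{n,0}$,
\[
\Bigl(\log\frac{d\mathbb Q_{n,u}}{d\mathbb Q_{n,0}}\Bigr)_{u\in\mathbb R}\longrightarrow\Bigl(W(\tau u^3)-\frac{\tau|u|^3}2\Bigr)_{u\in\mathbb R}
\]
in the sense of finite-dimensional distributions.
\end{theorem}

In the parameter $\tau u^3$, this is the limit experiment for locating a discontinuity of a signal in white noise; see \cite[Chapter VII]{IH}.

\begin{proof}
For all $(\vartheta,\beta)$, the returns of $Y$ have variance $1/n+2v_n$, first autocovariance $-v_n$ and no further autocovariances. So only the cross-covariances of the returns depend on $u$. With $x=m/n$, the change in $\cov(X_i,Y_{i+m})$ from $\mathbb Q_{n,0}$ to $\mathbb Q_{n,u}$ is
\[
\gamma_u(m)=\rho\{((x-\vartheta)\wedge0)-(x\wedge0)\}+\rho n\vartheta\{((x-\vartheta)\wedge0)-((x-n^{-1}-\vartheta)\wedge0)\}.
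\]
It follows that
\begin{equation}\label{tent}
\gamma_u(m)=\rho|x|\,1_{\{0\wedge\vartheta<x\leq0\vee\vartheta\}},
\end{equation}
except for at most one $m$, at which the two sides differ by at most $|\vartheta|$.

Let $D_u$ be the symmetric matrix of order $2n+2$ with zero diagonal blocks and upper off-diagonal block $(\gamma_u(j-i)/v_n)_{i,j=0}^n$. From \eqref{tent}, $n\bar r_n\to\infty$ and $n^2\bar r_n^3=v_n^2$ we obtain
\begin{align}
\|D_u\|_{\mathrm{sp}}&\leq v_n^{-1}\sum_m|\gamma_u(m)|=O(n\bar r_n^2/v_n)=O(N_n^{-2/3}),\label{Dsp}\\
\trace(D_uD_{u'})&=\frac2{v_n^2}\sum_m(n+1-|m|)\gamma_u(m)\gamma_{u'}(m)\to2\tau(|u|\wedge|u'|)^31_{\{uu'>0\}}.\label{Dtr}
\end{align}

Observing the returns is equivalent to observing $\Pi(X,Y)$, where $\Pi$ is the orthogonal projection that subtracts from each series its sample mean. The covariance matrix of this vector under $\mathbb Q_{n,u}$ is $\Pi(v_nI+B+v_nD_u)\Pi$, where $B$ is the covariance matrix of $((Z^1_{i/n})_i,(Z^2_{i/n})_i)$. Let $H$ be $v_n$ times the Moore--Penrose inverse of $\Pi(v_nI+B)\Pi$. Then $0\leq H\leq I$.

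The covariance matrix of one demeaned Brownian sample is $1/n$ times the Moore--Penrose inverse of the Laplacian of a path with $n+1$ vertices. Its non-zero eigenvalues are
\[
\Bigl(4n\sin^2\frac{\pi j}{2n+2}\Bigr)^{-1}\leq\frac n{j^2},\qquad j=1,\dots,n.
\]
The non-zero eigenvalues of $\Pi B\Pi$ are these numbers multiplied by $1\pm\rho$. Hence
\[
\trace(I-H)\leq2+2\sum_{j\geq1}\bigl(1\wedge2N_n^2j^{-2}\bigr)=O(N_n).
\]
Put $A_u=H^{1/2}D_uH^{1/2}$. By \eqref{Dsp} we have $\|A_u\|_{\mathrm{sp}}\to0$ and
\[
|\trace(A_uA_{u'})-\trace(D_uD_{u'})|\leq2\trace(I-H)\|D_u\|_{\mathrm{sp}}\|D_{u'}\|_{\mathrm{sp}}=O(N_n^{-1/3}).
\]
So \eqref{Dtr} also holds with $A$ in place of $D$.

Under $\mathbb Q_{n,0}$ the standardized data $\xi$ are standard normal on the range of $\Pi$, and
\begin{align*}
\log\frac{d\mathbb Q_{n,u}}{d\mathbb Q_{n,0}}&=-\frac12\log\det(I+A_u)-\frac12\xi^\top\{(I+A_u)^{-1}-I\}\xi\\
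&=\frac12(\xi^\top A_u\xi-\trace A_u)-\frac14\trace(A_u^2)+o_p(1).
\end{align*}
Indeed, diagonalizing $A_u$ shows that the remainder has mean $O(\|A_u\|_{\mathrm{sp}}\trace A_u^2)$ and variance $O(\|A_u\|^2_{\mathrm{sp}}\trace A_u^2)$. This is the usual Gaussian expansion, also used in \cite{Koike}. Any finite linear combination of the $A_u$ has spectral norm tending to zero. By Lindeberg's theorem, the variables $\frac12(\xi^\top A_u\xi-\trace A_u)$ are therefore jointly asymptotically normal. Their covariances $\frac12\trace(A_uA_{u'})$ converge to those of $W(\tau u^3)$.
\end{proof}

One might hope for an estimator that attains the rate $N_n^{-3/2}$ when the noise happens to be exogenous and the rate $N_n^{-4/3}$ in general. The theorem excludes this.

\begin{cor}
Suppose that an estimator satisfies $\vartheta^*_n=o_p(\bar r_n)$ under $\mathbb Q_{n,0}$, the model with no lag and independent errors. Then $\bar r_n^{-1}(\vartheta_n^*-\vartheta)\to-u$ in probability under $\mathbb Q_{n,u}$ for every $u$. In particular, for the profile above and every $M>0$,
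\[
\sup_{\mathcal P_n(\ph)}P\bigl(|\vartheta^*_n-\vartheta|>M\bar r_n,\ \mathsf A\geq|\rho|(t_1-t_0)^2/2\bigr)\to1.
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm:limit} and Le Cam's first lemma, $\mathbb Q_{n,u}$ is contiguous to $\mathbb Q_{n,0}$. Thus $\vartheta^*_n=o_p(\bar r_n)$ under $\mathbb Q_{n,u}$ as well, while $\vartheta=u\bar r_n$. For the last claim take $u>M$.
\end{proof}

\section{Appendix: Proofs of Propositions \ref{prop:window} and \ref{prop:pilot}}\label{sec:appendix}

Throughout this section $k=2^j$, $h=k/n\leq1$ and $y=\vartheta/h$, and constants depend only on $K$ and $L$. Unless otherwise stated, $\sum_i$ runs over the indices with $t_0<ih\leq t$ for a fixed $t\in[t_0,t_1]$. There are at most $1/h$ of them. All bounds are uniform in $t$, so they carry over to $|\cdot|_1$ by integration. We use Burkholder's inequality in the form
\begin{equation}\label{burk}
\Bigl\|\sum_i\xi_i\Bigr\|_q\leq C\Bigl(\sum_i\|\xi_i\|_q^2\Bigr)^{1/2},\qquad q=2,4,
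\end{equation}
for martingale differences $\xi_i$.

A square-integrable sequence $(\xi_i)$ is called \emph{local with delay $\alpha$} if $\xi_i$ is $\F_{ih-\alpha}$-measurable and $E[\xi_i\mid\F_{(i-2)h-\alpha}]=0$.

\begin{lem}\label{lem:local}
Let $\xi$ and $\eta$ be local with delays $\alpha$ and $\alpha'$, and let $p$ be an integer with $|p-(\alpha'-\alpha)/h|\geq2$. Then, for $q=2,4$,
\[
\Bigl\|\sum_i\xi_i\eta_{i+p}\Bigr\|_q\leq Ch^{-1/2}\max_i\|\xi_i\eta_{i+p}\|_q.
\]
\end{lem}

\begin{proof}
If $p-(\alpha'-\alpha)/h\geq2$, then $\xi_i$ is $\F_{(i+p-2)h-\alpha'}$-measurable. So $(\xi_i\eta_{i+p})_i$ is local with delay $\alpha'-ph$. In the opposite case $\eta_{i+p}$ is $\F_{(i-2)h-\alpha}$-measurable, and the product is local with delay $\alpha$. The even-indexed and the odd-indexed terms of a local sequence each form a martingale difference sequence. Apply \eqref{burk} to both.
\end{proof}

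\begin{lem}\label{lem:noise}
If $\epsilon$ is $\ph$-transitory with delay $\alpha$, then $\bar\epsilon_i=\epsilon'_i+\epsilon''_i$, where $\epsilon'$ is local with delay $\alpha$, $\|\epsilon'_i\|_4\leq C\bph_k$ and $\|\epsilon''_i\|_4\leq\ph_k$.
\end{lem}

\begin{proof}
Set $\epsilon''_i=E[\bar\epsilon_i\mid\F_{(i-2)h-\alpha}]$. Every index in the $i$-th block exceeds $(i-2)k$ by more than $k$, so $\|\epsilon_i''\|_4\leq\ph_k$. It remains to show $\|\bar\epsilon_i\|_4\leq C\bph_k$. Bounds of this type are classical (cf.~\cite{McL,PU}); we include the argument.

Write $E_p=E[\,\cdot\mid\F_{p/n-\alpha}]$. Let $m_0=0$, $m_s=2^{s-1}$ for $s\geq1$, and $w_s=m_{s+1}-m_s$. Then
\[
\epsilon_p=\sum_{s=0}^j(E_{p-m_s}-E_{p-m_{s+1}})\epsilon_p+E_{p-k}\epsilon_p.
\]
The $s$-th term has $L^4$-norm at most $2\ph_{m_s}$, and it is a martingale difference sequence along each residue class of $p$ modulo $w_s$. A block contains $k/w_s$ members of each class. Thus \eqref{burk} gives
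\[
\|\bar\epsilon_i\|_4\leq\frac C{\sqrt k}\sum_{s=0}^j\sqrt{w_s}\,\ph_{m_s}+\ph_k.
\]
We have $\ph_0\leq\sqrt k\,\bph_k$. For $s\geq1$,
\[
\sqrt{w_s}\,\ph_{m_s}\leq C\sum_{m_{s-1}\leq m<m_s}(\sqrt{m+1}-\sqrt m)\ph_m.
\]
Summing over $s$ proves the lemma.
\end{proof}

Next we treat the efficient prices. Define
\[
\Lambda_i(s)=\frac1k\sum_{p=(i-1)k+1}^{ik}1_{\{(p-k)/n<s\leq p/n\}}.
\]
These functions are non-negative, $\Lambda_i$ vanishes outside $((i-2)h,ih]$, and $\sum_{i\in\mathbb Z}\Lambda_i=1$. We have $\Delta\bar X_i=z^1_i+\Delta\bar U_i$ and $\Delta\bar Y_i=z^2_i+\Delta\bar V_i$, where
\[
z^1_i=\int\Lambda_i(s)\,dZ^1_s,\qquad z^2_i=\int\Lambda_i(s+\vartheta)\,dZ^2_s.
\]
Let $m^1_i,m^2_i$ be the same integrals with respect to the martingale $\mathsf M=Z^c+Z^d$, and let $w^1_i,w^2_i$ be those with respect to $Z^c$. These sequences are local, with delay $0$ for the first coordinate and delay $\vartheta$ for the second. By [Z] and the Burkholder--Davis--Gundy inequalities (see \cite[Section 2.1.5]{JP}), for $a=1,2$,
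\begin{equation}\label{moments}
|z^a_i-m^a_i|\leq Ch,\qquad\|m^a_i\|_2\leq Ch^{1/2},\qquad\|m^a_i\|_4\leq Ch^{1/4},\qquad\|w^a_i\|_8\leq Ch^{1/2}.
\end{equation}
The second bound also holds conditionally on the $\sigma$-field at the left end of the interval of integration.

\begin{lem}\label{lem:price}
If $|l-y|\geq2$, then
\begin{equation}\label{far}
\Bigl\|\sum_iz^1_iz^2_{i+l}\Bigr\|_1+\Bigl\|\sum_iw^1_iw^2_{i+l}\Bigr\|_4\leq Ch^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{near}
\Bigl\|\sum_{|l-y|<2}\sum_iz^1_iz^2_{i+l}-A(t)\Bigr\|_1+\Bigl\|\sum_{|l-y|<2}\sum_iw^1_iw^2_{i+l}-A^c(t)\Bigr\|_1\leq Ch^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{moments}, replacing $z$ by $m$ costs at most $Ch^{1/2}$ in $L^1$. If $|l-y|\geq2$, the intervals of integration of $m^1_i$ and $m^2_{i+l}$ are disjoint. Conditioning at the start of the later interval gives $\|m^1_im^2_{i+l}\|_2\leq Ch$. Also $\|w^1_iw^2_{i+l}\|_4\leq Ch$. So \eqref{far} follows from Lemma \ref{lem:local}.

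For \eqref{near}, let $G_i(s)=\sum_{|l-y|<2}\Lambda_{i+l}(s+\vartheta)$. This function takes values in $[0,1]$, equals $1$ on $((i-2)h,ih]$ and vanishes outside $((i-4)h,(i+2)h]$. Integration by parts gives
\[
m^1_i\sum_{|l-y|<2}m^2_{i+l}=\int\Lambda_i\,d\mathsf M^1\int G_i\,d\mathsf M^2=\int\Lambda_i\,d[Z^1,Z^2]+\mathsf N_i,
\]
where $\mathsf N_i$ is a sum of two iterated stochastic integrals. It is $\F_{(i+2)h}$-measurable and centered given $\F_{(i-4)h}$. The It\^o isometry and [Z] give $\|\mathsf N_i\|_2\leq Ch$. Applying \eqref{burk} to the residue classes modulo $6$, we get $\|\sum_i\mathsf N_i\|_2\leq Ch^{1/2}$.

Finally, $\sum_i\Lambda_i-1_{(t_0,t]}$ is bounded by $1$ in absolute value and vanishes at distance more than $2h$ from $\{t_0,t\}$. By the Kunita--Watanabe inequality, its integral against $d[Z^1,Z^2]$ has $L^1$-norm at most $Ch$. This bounds the first term of \eqref{near}. The same argument with $Z^c$ in place of $\mathsf M$ bounds the second.
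\end{proof}

\begin{proof}[\upshape\textbf{Proof of Proposition \ref{prop:window}}]
Put $W_i=\sum_{l=l_1}^{l_2}z^2_{i+l}$. We telescope in $l$ the terms containing $V$, and we sum $\sum_i\Delta\bar U_iW_i$ by parts. This gives
\begin{equation}\label{decomp}
\begin{aligned}
\sum_{l=l_1}^{l_2}\Cc_k(l)(t)={}&\sum_{l=l_1}^{l_2}\sum_iz^1_iz^2_{i+l}+\sum_i(z^1_i+\bar U_i-\bar U_{i-1})(\bar V_{i+l_2}-\bar V_{i+l_1-1})\\
&-\sum_i\bar U_{i-1}(z^2_{i+l_2}-z^2_{i+l_1-1})+\mathsf B,
\end{aligned}
\end{equation}
where $\mathsf B$ is the difference of two boundary terms of the form $\bar U_iW_i$.

Since $l_1$ and $l_2$ are clean, both are at distance at least $3$ from $y$. So $[l_1,l_2]$ contains all integers with $|l-y|<2$ if $l_1<y<l_2$, and none of them otherwise. By Lemma \ref{lem:price}, the first term of \eqref{decomp} differs from $1_{\{l_1<y<l_2\}}A(t)$ by at most $Ch^{1/2}$ in $L^1$.

By [N] and Lemma \ref{lem:noise}, each of $\bar U$ and $\bar V$ is the sum of at most $K$ local sequences with $L^4$-norms at most $C\bph_k$ and a remainder with $L^2$-norm at most $C\ph_k$. In particular $\|\mathsf B\|_1\leq C\bph_kh^{1/2}\leq Ch^{1/2}$.

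Now expand the two middle terms of \eqref{decomp}. In every product, the index of the second factor minus that of the first belongs to $\{l_1-1,l_1,l_2,l_2+1\}$. As $l_1$ and $l_2$ are clean, Lemma \ref{lem:local} with $q=2$ applies to every product of two local sequences. Products containing a remainder or a drift are bounded term by term with the Cauchy--Schwarz inequality. Using \eqref{moments}, we obtain the following bounds in $L^1$:
\begin{align*}
\text{noise times noise:}&\qquad C\bigl(\bph_k^2h^{-1/2}+\bph_k\ph_kh^{-1}\bigr),\\
\text{noise times price:}&\qquad C\bigl(\bph_kh^{-1/4}+\ph_kh^{-1/2}+\bph_k\bigr).
\end{align*}
By \eqref{above} and $r_n\leq h\leq1$, both are at most $C(r_n/h)^{1/4}$. Integrating over $t$ completes the proof.
\end{proof}

\begin{proof}[\upshape\textbf{Proof of Proposition \ref{prop:pilot}}]
Here $k=2^J$, so $h\to0$ and $r_n=o(h^2)$. For large $n$ we have $k\geq k_n$, and \eqref{above} gives $\bph_k^2\leq r_n^{1/2}=o(h)$. All convergences below are uniform over $\mathcal P_n(\ph)$.

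Fix $\eta\in(0,1)$ and write $\Delta\bar X_i=w^1_i+\mathsf R_i+\mathsf J_i$. Here $\mathsf J_i$ is the contribution of the jumps of $Z$ of size larger than $\eta$. The term $\mathsf R_i$ collects their compensator, the compensated smaller jumps, the drift and the noise. Since $\chi$ is $1$-Lipschitz and bounded by $h^{1/4}$,
\[
|\chi(\Delta\bar X_i)-w^1_i|\leq|w^1_i|1_{\{|w^1_i|>h^{1/4}\}}+|\mathsf R_i|+2h^{1/4}1_{\{\mathsf J_i\neq0\}}.
\]
The first term has second moment at most $h^{-1/2}E[(w^1_i)^4]\leq Ch^{3/2}$. By [Z], [N] and Lemma \ref{lem:noise},
\[
E[\mathsf R_i^2]\leq C\{h^2\eta^{-2}+h\omega(\eta)+\bph_k^2\},\qquad P(\mathsf J_i\neq0)\leq Ch\eta^{-2}.
\]
Summing over all blocks of the sample, we get
\[
E\sum_{2\leq i\leq1/h}\bigl(\chi(\Delta\bar X_i)-w^1_i\bigr)^2\leq C\bigl\{h^{1/2}\eta^{-2}+\omega(\eta)+\bph_k^2/h\bigr\}.
\]
Letting $n\to\infty$ and then $\eta\to0$ shows that the left side tends to $0$. The same holds for $Y$ and $w^2$. Moreover, $E\sum_{2\leq i\leq1/h}(w^a_i)^2\leq C$. With $\Cc^c(l)(t)=\sum_iw^1_iw^2_{i+l}$, the Cauchy--Schwarz inequality therefore gives
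\[
\max_{|l|\leq\delta/h+2}|\Cc^\chi_k(l)-\Cc^c(l)|_1\to0\quad\text{in probability.}
\]

There are $O(1/h)$ candidate lags. By \eqref{far}, the maximum of $|\Cc^c(l)|_1^4$ over the candidates with $|l-y|\geq2$ has expectation at most $Ch$. On the other hand, at most four integers satisfy $|l-y|<2$, and all of them are candidates. By \eqref{near}, the maximum of $|\Cc^c(l)|_1$ over these is at least $|A^c|_1/4-o_p(1)$. Hence the probability that $\mathsf A\geq\kappa$ and $|\hat l_J-y|\geq2$ tends to $0$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Chiba} Chiba, K. (2017). Estimation of the lead-lag parameter between two stochastic processes driven by fractional Brownian motions. arXiv:1705.10466.

\bibitem{GTZ} Goldenshluger, A., Tsybakov, A. and Zeevi, A. (2006). Optimal change-point estimation from indirect observations. \textit{Ann. Statist.} \textbf{34}, 350--372.

\bibitem{HL} Hansen, P. R. and Lunde, A. (2006). Realized variance and market microstructure noise. \textit{J. Bus. Econom. Statist.} \textbf{24}, 127--161.

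\bibitem{HK} Hayashi, T. and Koike, Y. (2018). Wavelet-based methods for high-frequency lead-lag analysis. \textit{SIAM J. Financial Math.} \textbf{9}, 1208--1248.

\bibitem{HLS} Hidalgo, J., Lee, J. and Seo, M. H. (2019). Robust inference for threshold regression models. \textit{J. Econometrics} \textbf{210}, 291--309.

\bibitem{HRY} Hoffmann, M., Rosenbaum, M. and Yoshida, N. (2013). Estimation of the lead-lag parameter from non-synchronous data. \textit{Bernoulli} \textbf{19}, 426--461.

\bibitem{IH} Ibragimov, I. A. and Has'minskii, R. Z. (1981). \textit{Statistical Estimation: Asymptotic Theory}. Springer.

\bibitem{JLMPV} Jacod, J., Li, Y., Mykland, P. A., Podolskij, M. and Vetter, M. (2009). Microstructure noise in the continuous case: the pre-averaging approach. \textit{Stochastic Process. Appl.} \textbf{119}, 2249--2276.

\bibitem{JLZ} Jacod, J., Li, Y. and Zheng, X. (2017). Statistical properties of microstructure noise. \textit{Econometrica} \textbf{85}, 1133--1174.

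\bibitem{JP} Jacod, J. and Protter, P. (2012). \textit{Discretization of Processes}. Springer.

\bibitem{KL} Kalnina, I. and Linton, O. (2008). Estimating quadratic variation consistently in the presence of endogenous and diurnal measurement error. \textit{J. Econometrics} \textbf{147}, 47--59.

\bibitem{Koike} Koike, Y. (2016). On the asymptotic structure of Brownian motions with a small lead-lag effect. arXiv:1601.03614.

\bibitem{Koike21} Koike, Y. (2021). Inference for time-varying lead-lag relationships from ultra-high-frequency data. \textit{Jpn. J. Stat. Data Sci.} \textbf{4}, 643--696.

\bibitem{Mancini} Mancini, C. (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. \textit{Scand. J. Stat.} \textbf{36}, 270--296.

\bibitem{McL} McLeish, D. L. (1975). A maximal inequality and dependent strong laws. \textit{Ann. Probab.} \textbf{3}, 829--839.

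\bibitem{PU} Peligrad, M. and Utev, S. (2006). Central limit theorem for stationary linear processes. \textit{Ann. Probab.} \textbf{34}, 1608--1622.

\bibitem{SHK} Shiotani, T., Hayashi, T. and Koike, Y. (2026). On lead-lag estimation of non-synchronously observed point processes. arXiv:2601.01871.

\bibitem{UO} Ubukata, M. and Oya, K. (2009). Estimation and testing for dependence in market microstructure noise. \textit{J. Financ. Econom.} \textbf{7}, 106--151.

\bibitem{Var} Varneskov, R. T. (2016). Flat-top realized kernel estimation of quadratic covariation with nonsynchronous and noisy asset prices. \textit{J. Bus. Econom. Statist.} \textbf{34}, 1--22.

\end{thebibliography}
}

\end{document}
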